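\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Rr}{{\EuScript R}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1.} {\em #2}}

\begin{document}

\title[Optimal folding onto Nash manifolds with corners]{Optimal folding onto arbitrary\\ Nash manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

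\begin{abstract}
Carbone and Fernando proved that a Nash manifold $\Qq$ with divisorial corners is obtained by folding a neighborhood of $\Qq$ in a Nash envelope. Our first main result removes the hypothesis that the corners are divisorial. Our second main result extends the folding to a proper Nash map from a Nash manifold without boundary onto $\Qq$. This map is given at every point by squaring some local coordinates, and its fibers have at most $2^k$ points, where $k$ is the largest codimension of a corner. The number $2^k$ is the least possible for every $\Qq$.

As an application we characterize Nash manifolds with corners, and the number $k$, by the existence of such maps. We also show that additional folds over the interior of $\Qq$ cannot be avoided in general.
\end{abstract}

\maketitle

\section{Introduction}

The local model $\{x_1\geq0,\ldots,x_s\geq0\}\subset\R^d$ of a manifold with corners is the image of the map
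$$
\theta_s:\R^d\to\R^d,\quad x\mapsto(x_1^2,\ldots,x_s^2,x_{s+1},\ldots,x_d),
$$
which restricts to a homeomorphism of that model. Carbone and Fernando \cite{cf1} globalized this fact in the Nash category, and applied it to uniformization and approximation problems. They fold along one boundary hypersurface at a time, so they assume that these hypersurfaces do not cross themselves. The same assumption appears in the classification theorem of Baro, Fernando and Ruiz \cite{bfr} and in the approximation theorems of \cite{cf2}. In this article we (1) fold along the whole boundary at once, with no assumption on the corners, and (2) complete the folding to a proper one with the least possible number of sheets.

\subsection{Semialgebraic setting}
A {\em Nash manifold (with corners)} is a semialgebraic subset of some $\R^n$ that is a smooth submanifold (with corners). A {\em Nash map} between Nash manifolds is a smooth semialgebraic map, and an {\em ${\mathcal S}^\mu$ map} is a semialgebraic map of class ${\mathcal C}^\mu$. In the {\em ${\mathcal S}^\mu$ topology} the derivatives of order at most $\mu$ are controlled by strictly positive continuous semialgebraic functions \cite[\S II.1]{sh}.

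Let $\Qq\subset\R^n$ be a $d$-dimensional Nash manifold with corners. By \cite[Thm.1.11]{fgr} it is a closed subset of a $d$-dimensional Nash manifold $M\subset\R^n$, called a {\em Nash envelope}, in which the Nash closure $Y$ of $\partial\Qq$ has only normal crossings and satisfies $\Qq\cap Y=\partial\Qq$ (see \S\ref{envelope}). The corners are {\em divisorial} if $M$ can be chosen so that the irreducible components of $Y$ are non-singular. This fails already for the {\em teardrop} $\{x\geq0,\ y^2\leq x^2-x^4\}\subset\R^2$.

Nash coordinates of $M$ centered at $p\in\Qq$ are {\em adapted} if $\Qq=\{x_1\geq0,\ldots,x_s\geq0\}$ near $p$. The number $s$ is the {\em depth} of $p$, and $\Qq_s$ denotes the set of points of depth $s$, so $\Qq_0=\Int(\Qq)$. The {\em depth of $\Qq$} is the largest depth of its points. A Nash map $f$ between $d$-dimensional Nash manifolds has {\em type $s$} at $x$ if it reads as $\theta_s$ in some Nash coordinates centered at $x$ and $f(x)$. It is a {\em folding map} if at each point it has type $s$ for some $0\leq s\leq d$.

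\subsection{Folding onto arbitrary Nash manifolds with corners}
For divisorial corners the following statement is, in essence, the main theorem of Carbone and Fernando \cite[Thm.1.1]{cf1}.

\begin{thm}[Folding without divisorial corners]\label{fold}
Let $\Qq\subset\R^n$ be any $d$-dimensional Nash manifold with corners, $M$ a Nash envelope of $\Qq$ and $\veps$ a strictly positive continuous semialgebraic function on $M$. There exist an open semialgebraic neighborhood $W\subset M$ of $\Qq$ and a Nash map $f:W\to M$ such that:
\begin{itemize}
\item[(i)] $f(W)=\Qq$ and $\|f(x)-x\|<\veps(x)$ for each $x\in W$.
\item[(ii)] $f|_\Qq:\Qq\to\Qq$ is a homeomorphism that restricts to a Nash diffeomorphism of each $\Qq_s$.
\item[(iii)] For each $x\in\Qq_s$ the map $f$ reads as $\theta_s$ in suitable adapted coordinates at $x$ and $f(x)$.
\end{itemize}
If $\Qq$ is closed in $\R^n$, we may assume that $\cl(W)\subset M$ and that $f$ extends to a proper Nash map $\cl(W)\to\Qq$.
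\end{thm}

The second result passes from a neighborhood of $\Qq$ to a manifold that is proper over $\Qq$.

\begin{thm}[Optimal proper folding]\label{double}
Let $k$ be the depth of $\Qq$ and let $f:W\to M$ be as in Theorem \ref{fold}. After shrinking $W$ around $\Qq$, there exist a $d$-dimensional Nash manifold $D$, an open Nash embedding $j:W\to D$ with $j(\Qq)$ closed in $D$, and a proper folding map $\pi:D\to M$ such that:
\begin{itemize}
\item[(i)] $\pi(D)=\Qq$ and $\pi\circ j=f$.
\item[(ii)] Each fiber of $\pi$ has at most $2^k$ points.
\end{itemize}
In particular, $D$ is compact if $\Qq$ is compact.
\end{thm}

For divisorial corners a proper folding map is provided by the Nash double of \cite[\S4]{cf1}. It has $2^\ell$ sheets, where $\ell$ is the number of irreducible components of $Y$, and $\ell$ is not bounded in terms of $d$. One can save sheets by grouping disjoint facets, as is done for polygons in \cite[\S5.3]{cf1}. Over a simple $d$-polytope, the small covers of Davis and Januszkiewicz \cite{dj} have exactly $2^d$ sheets, but some simple polytopes have no small cover. All these maps are unramified over the interior. We allow further folds there, and this is what makes the bound $2^k$ attainable for every $\Qq$.

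\subsection{Applications and sharpness}
Theorem \ref{double} has a converse, so it cannot be extended to a larger class of semialgebraic sets.

\begin{cor}[Characterization by foldings]\label{char}
For a non-empty semialgebraic set $\Ss\subset\R^n$ the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is a Nash manifold with corners of depth at most $k$.
\item[(ii)] $\Ss$ is the image of a folding map into a Nash manifold $M\subset\R^n$ that has a continuous section over $\Ss$ and at most $2^k$ points in each fiber.
\end{itemize}
\end{cor}

\begin{prop}[Sharpness]\label{sharp}
{\rm(i)} If $\Qq$ has depth $k$, every folding map with image $\Qq$ has a fiber with at least $2^k$ points.

{\rm(ii)} If $\Qq$ is the teardrop, every proper folding map with image $\Qq$ has critical values in $\Int(\Qq)$.
\end{prop}

\subsection{Structure of the article}
Section \ref{s2} collects the results we quote and a consequence of a theorem of Coste and Shiota. In Section \ref{s3} we prove Theorem \ref{fold}. The map $f$ is the solution of a single implicit equation, modeled on the perturbed complementarity conditions of interior point methods. In Section \ref{s4} we prove Theorem \ref{double} by gluing sheets labeled by sign vectors. Along $\partial\Qq$ this is the classical reflection construction used in \cite{dj}. The new ingredient is a system of interior walls that makes a global labeling of the facets unnecessary. Corollary \ref{char} and Proposition \ref{sharp} are proved in Section \ref{s5}.

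\section{Preliminaries}\label{s2}

\subsection{Standard tools}
We use freely that first order conditions define semialgebraic sets, as well as semialgebraic choice, and shrinkings and continuous semialgebraic partitions of unity for finite open semialgebraic covers. We also need the following facts, in which $X$ and $X'$ are Nash manifolds.

\begin{itemize}
\item[(N1)] $X$ is Nash diffeomorphic to a closed Nash submanifold of an affine space (Mostowski's trick, see \cite[Prop.2.1]{cf1}). A locally compact semialgebraic set is a semialgebraic retract of an open semialgebraic neighborhood \cite{dk}.
\item[(N2)] Nash maps are dense in ${\mathcal S}^\mu(X,X')$. Composition on the left with an ${\mathcal S}^\mu$ map is continuous, and diffeomorphisms form an open subset of ${\mathcal S}^1(X,X')$ \cite[II.4.1, II.1.5, II.1.7]{sh}.
\item[(N3)] If a semialgebraic local homeomorphism $X\to X'$ maps a semialgebraic set homeomorphically onto its image, it is injective on an open semialgebraic neighborhood of that set \cite[Lem.9.2]{bfr}.
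\item[(N4)] If a function on a semialgebraic subset of $X$ has a locally Nash extension to an open neighborhood, it has a Nash extension to an open semialgebraic neighborhood \cite[Thm.1.3]{fgr}.
\item[(N5)] The ring $\Nn(X)$ of Nash functions is noetherian, and the rings of germs $\Nn_x$ are flat over it \cite[\S8.7]{bcr}. A sheaf of ideals is {\em finite} if it is generated by finitely many Nash functions on each member of a finite open semialgebraic cover of $X$. Such a sheaf is generated by global Nash functions \cite{cs}.
\item[(N6)] An {\em abstract Nash manifold} is a Hausdorff space with a finite atlas of open semialgebraic sets and Nash transition maps. It is always ${\mathcal S}^2$ diffeomorphic to a Nash manifold in the sense of the Introduction \cite[\S III.1]{sh}. It is called {\em affine} if it is Nash diffeomorphic to one, which is not automatic.
\item[(N7)] If $\tau:X\to(0,1]$ is semialgebraic and locally bounded away from zero, there exists a Nash function $\eta$ with $0<\eta<\tau$ and $\|d\eta\|<\tau$.
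\end{itemize}
To see (N7), take a proper Nash function $\lambda\geq1$ on $X$. The locally bounded semialgebraic function $(1+\|d\lambda\|)/\tau$ is at most $C\lambda^N$ for some $C,N$, and $\eta:=c\lambda^{-N}$ works for $c>0$ small.

\subsection{Nash envelopes}\label{envelope}
The Nash envelope of \cite[Thm.1.11]{fgr} has two further properties. At each point of $\partial\Qq$ the germ of $Y$ is the analytic closure of the germ of $\partial\Qq$, and $\Qq$ is covered by finitely many Nash charts of $M$ onto $\R^d$ in each of which it is a local model. Thus, after shrinking $M$ and the charts, there is a finite open semialgebraic cover $\{U_\alpha\}$ of $M$ with open Nash embeddings $u_\alpha:U_\alpha\to\R^d$ such that
\begin{equation}\label{charts}
\Qq\cap U_\alpha=\{u_{\alpha1}\geq0,\ldots,u_{\alpha k_\alpha}\geq0\},\qquad Y\cap U_\alpha=\{u_{\alpha1}\cdots u_{\alpha k_\alpha}=0\}.
\end{equation}
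Here $0\leq k_\alpha\leq k$, where $k$ is the depth of $\Qq$. We fix these charts.

The inequality in Theorem \ref{fold}(i) asks that the graph of $f$ lie in a prescribed open semialgebraic neighborhood of the diagonal. This requirement does not depend on the embedding of $M$. By (N1) we assume from now on that $M$ is closed in $\R^n$.

\subsection{Global generators}
A {\em meromorphic map} from a Nash manifold to $\R^m$ is a quotient of a Nash map by a Nash function with nowhere dense zero set. The next lemma is a routine extension of (N5).

\begin{lem}\label{gen}
Let $A$ be a closed semialgebraic subset of a Nash manifold $X$, covered by finitely many open semialgebraic sets $X_\nu$. Let $F_\nu$ be a finite set of meromorphic maps from $X_\nu$ to $\R^m$. Suppose that for each $x\in A$ all the sets $F_\nu$ with $x\in X_\nu$ generate the same $\Nn_x$-module $\Ff_x$. Then there exist meromorphic maps $e_1,\ldots,e_N$ on an open semialgebraic neighborhood of $A$ that generate $\Ff_x$ for each $x\in A$. On an open semialgebraic neighborhood of $A\cap X_\nu$ they are linear combinations of $F_\nu$ with Nash coefficients.
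\end{lem}
\begin{proof}
Let $e$ be a meromorphic map and $F$ a finite set of meromorphic maps on a Nash manifold $U$. By flatness, the ideal $\{g\in\Nn(U):\ ge\in\Nn(U)F\}$ generates the analogous ideal of each $\Nn_x$. Let $g$ be the sum of the squares of a finite set of generators of this ideal. Then $e\in\Nn_xF$ exactly on the open semialgebraic set $\{g\neq0\}$, and there $e=(ge)/g$ is a combination of $F$ with Nash coefficients. Hence the last assertion of the lemma follows from the first. Moreover, the points at which $F_\nu$ and $F_{\nu'}$ generate the same module form an open semialgebraic set.

Replace $X$ by $\bigcup_\nu X_\nu$ and take a shrinking $\{X'_\nu\}$ of this cover. Remove from $X$ the points of $\cl(X'_\nu)\cap\cl(X'_{\nu'})$ at which the two modules differ. They form a closed semialgebraic set disjoint from $A$. Now the sets $F_\nu|_{X'_\nu}$ generate a sheaf $\Ff$ on $X$. The sheaf of ideals $\{g:\ g\Ff\subset\Nn^m\}$ has non-zero stalks and is finite, again by flatness. By (N5) it has a global section $h$ with nowhere dense zero set.

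The functions $\langle v(x),w\rangle$, for $v\in h\Ff$, generate a finite sheaf of ideals on $X\times\R^m$. Let $P_1,\ldots,P_N$ be global generators. Differentiating with respect to $w$ at $w=0$ the expressions of each set of generators in terms of the other, we see that the maps $\nabla_wP_l(x,0)$ generate $h\Ff$. We take $e_l:=\nabla_wP_l(x,0)/h$.
\end{proof}

\section{Folding a Nash envelope along the whole boundary}\label{s3}

The model for this section is $\Qq=[0,+\infty)$. For $t>0$ the equation $x-y=t(1-x^2/y)$ has the solution
$$
y=\tfrac12\Big(x-t+\sqrt{(x-t)^2+4tx^2}\Big),
$$
which is $x^2$ times a positive Nash function and tends to $x$ on $\Qq$ as $t\to0$. We first construct a global substitute for the expression $1-x^2/y$.

\subsection{A vector field with poles along the boundary}
Let $p\in\Qq_s$ and use the same adapted coordinates on both factors of $M\times M$. Let $\Ff_p$ be the module of meromorphic germs at $(p,p)$ of the form
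\begin{equation}\label{field}
V(x,y)=b(x,y)-\sum_{j=1}^s\frac{x_j^2}{y_j}\,c_j(x,y).
\end{equation}
Here $b$ and $c_j$ are Nash germs with values in $T_yM\subset\R^n$, their components in the frame $\partial_i:=\partial/\partial y_i$ are denoted by $b_i$ and $c_{ij}$, and we require
\begin{equation}\label{tangent}
y_i\ \text{divides}\ c_{ij}\quad\text{whenever } i,j\leq s \text{ and } i\neq j.
\end{equation}
The vectors $b(0,0)$ and $c_j(0,0)$ are determined by $V$: set $x=0$, or take the residue along $y_j=0$. We say that $V$ is {\em positive at $p$} if $b_i(0,0)>0$ and $c_{ii}(0,0)>0$ for all $i\leq s$.

A change of adapted coordinates permutes the first $s$ coordinates and multiplies them by positive units, and \eqref{tangent} says that $c_j$ is tangent to $\{y_i=0\}$. Therefore neither $\Ff_p$ nor positivity depends on the coordinates.

\begin{lem}\label{V}
There exists a meromorphic map $V$ on an open semialgebraic neighborhood of $\{(p,p):\ p\in\Qq\}$ in $M\times M$ that belongs to $\Ff_p$ and is positive at $p$ for each $p\in\Qq$. On an open semialgebraic neighborhood of the diagonal of $\Qq\cap U_\alpha$ it has, in the coordinates $u_\alpha$, an expression \eqref{field} with $s=k_\alpha$ and Nash coefficients.
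\end{lem}
\begin{proof}
On $U_\alpha\times U_\alpha$ consider the finitely many fields
$$
\partial_1,\ldots,\partial_d,\qquad\frac{x_j^2}{y_j}\partial_j,\qquad\frac{x_j^2}{y_j}y_i\partial_i,\qquad\frac{x_j^2}{y_j}\partial_l\qquad(i,j\leq k_\alpha<l).
$$
They generate $\Ff_p$ for each $p\in\Qq\cap U_\alpha$, because $x_j^2/y_j$ is Nash at $(p,p)$ if $u_{\alpha j}(p)\neq0$. Let $e_1,\ldots,e_N$ be given by Lemma \ref{gen} and set
$$
C:=\Big\{(p,a)\in\Qq\times\R^N:\ \sum_la_le_l\text{ is positive at }p\Big\}.
$$
The fibers of $C\to\Qq$ are convex. They are non-empty, because $\sum_{j\leq s}(1-x_j^2/y_j)\partial_j$ is positive at $p$, and the positivity of a combination of the $e_l$ with Nash coefficients depends only on the values of the coefficients at $(p,p)$.

The set $C$ is open and semialgebraic. Indeed, in the chart $u_\alpha$ write $\sum_la_le_l$ in the form \eqref{field}, \eqref{tangent} with $s=k_\alpha$ and coefficients linear in $a$. At $p$ the terms with $u_{\alpha j}(p)\neq0$ have to be moved into $b$. By \eqref{tangent} this does not alter $b_i(p,p)$ if $u_{\alpha i}(p)=0$. So $(p,a)\in C$ if and only if, for each $i\leq k_\alpha$, either $u_{\alpha i}(p)\neq0$ or both $b_i(p,p)$ and $c_{ii}(p,p)$ are positive.

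By semialgebraic choice, $\Qq$ is a finite union of locally compact semialgebraic sets over each of which $C$ has a continuous semialgebraic section. As $C$ is open, these sections extend by (N1) to open semialgebraic neighborhoods. By convexity a partition of unity combines them into a section over $\Qq$. We extend its $\R^N$-component to $M$ and approximate it by a Nash map $a:M\to\R^N$, so closely that $(p,a(p))\in C$ for all $p\in\Qq$. Then $V:=\sum_la_l(x)e_l(x,y)$ has the stated properties.
\end{proof}

\subsection{The folding equation}
Let $P_y:\R^n\to T_yM$ be the orthogonal projection. For $t>0$ and $y\notin Y$ we consider the equation
\begin{equation}\label{E}
P_y(x-y)=tV(x,y).
\end{equation}
In a chart $u_\alpha$ its left side reads $L(x,y)(u_\alpha(x)-u_\alpha(y))$, where $L$ is a Nash matrix equal to the identity on the diagonal. We multiply the equation by $L^{-1}$, which does not change the values of $b$ and $c_j$ on the diagonal.

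Let $p\in\Qq_s\cap U_\alpha$. Permuting and translating the components of $u_\alpha$ gives adapted coordinates at $p$. Rescaling the $i$th coordinate by a positive constant multiplies $b_i(0,0)$ by that constant and preserves $c_{ii}(0,0)$. So we may arrange that $b_i(0,0)=c_{ii}(0,0)=:\kappa_i>0$ for $i\leq s$. With the new unknowns $z_i:=x_i^2/y_i$, equation \eqref{E} becomes in these coordinates
\begin{equation}\label{system}
x-y=tB(x,y,z),\qquad y_iz_i=x_i^2\quad(i=1,\ldots,s).
\end{equation}
The map $B$ is Nash and affine in $z$, and
\begin{equation}\label{B}
B_i(x,y,z)=\kappa_i\big(1-z_i+R_i(x,y,z)\big)\quad(i\leq s),
\end{equation}
where $R_i$ is affine in $z$ with coefficients that vanish at $x=y=0$. The system \eqref{system} makes sense also for $y\in Y$.

We write $\|\cdot\|$ for the norm of $\R^n$ and $|\cdot|$ for the maximum norm in coordinates. We only consider numbers $\tau\in(0,1]$ so small that the descriptions above of $\Qq$, $Y$ and \eqref{E}, in terms of the first $s$ coordinates, are valid for all $x,y\in M$ within distance $\tau+\sqrt\tau$ of $p$. Define
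$$
T:=\{(x,t)\in M\times(0,\tau):\ \|x-p\|<\tau,\ \dist(x,\Qq)<t^2\}.
$$

\begin{lem}\label{solve}
If $\tau$ is small enough, the following assertions hold for all $(x,t)\in T$.
\begin{itemize}
\item[(i)] The system \eqref{system} has exactly one solution $(y,z)=(F(x,t),Z(x,t))$ with $\|y-x\|<\sqrt t$ and $z\in(0,+\infty)^s$. Its Jacobian matrix with respect to $(y,z)$ is invertible at this solution. In particular $F$ and $Z$ are Nash on $T$, and $F=\theta_s\circ\widehat F$ for the Nash map
$$
\widehat F:=\big(x_1/\sqrt{Z_1},\ldots,x_s/\sqrt{Z_s},F_{s+1},\ldots,F_d\big).
$$
\item[(ii)] If $x\in\Qq$, each $(\dot x,\dot t)\in\ker d_{(x,t)}\widehat F$ satisfies $\tau\|\dot x\|\leq|\dot t|$.
\end{itemize}
\end{lem}
\begin{proof}
For $\tau$ small, the absolute values of the coefficients of each $R_i$ add up to at most $\frac14$ at all the points under consideration. As $\dist(x,\Qq)<t^2$, we may also assume that $|x_i|\leq1$ and $x_i>-t\kappa_i/3$ for $i\leq s$. Hence
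\begin{equation}\label{low}
x_i-x_i^2/2>-t\kappa_i/2\quad(i\leq s).
\end{equation}

(i) {\em Every solution in the stated range has $|z|<2$.} Otherwise take $i$ with $z_i=|z|\geq2$. Then $y_i\leq x_i^2/2$, so $x_i-y_i>-t\kappa_i/2$ by \eqref{low}. But \eqref{B} gives $tB_i\leq t\kappa_i(1-\frac34z_i)\leq-t\kappa_i/2$, a contradiction.

For $z\in[0,2]^s$ and $\tau$ small, $y\mapsto x-tB(x,y,z)$ is a contraction of a fixed coordinate cube. Its fixed point $y(z)$ satisfies $y(z)-x=O(t)$ and $\partial_zy=O(t)$, uniformly on $T$. So we may assume that $\|y(z)-x\|<\sqrt t$, and that $\widetilde R_i(z):=R_i(x,y(z),z)$ satisfies
$$
|\widetilde R_i|\leq\tfrac12,\qquad\sum_j|\partial\widetilde R_i/\partial z_j|\leq\tfrac12\qquad\text{on }[0,2]^s.
$$
For $z_i>0$ we have
$$
y_i(z)z_i-x_i^2=t\kappa_iz_i\big(\psi_i(z_i)-1-\widetilde R_i(z)\big),\quad\text{where}\quad\psi_i(\zeta):=\zeta+\frac{x_i-x_i^2/\zeta}{t\kappa_i}.
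$$
On $(0,2]$ we have $\psi_i'\geq1$. In addition $\lim_{\zeta\to0^+}\psi_i(\zeta)\leq0$, and $\psi_i(2)>\frac32$ by \eqref{low}. Thus $\psi_i^{-1}:[\frac12,\frac32]\to(0,2)$ is defined and $1$-Lipschitz. The remaining equations of \eqref{system} say that $z$ is a fixed point of
$$
[0,2]^s\to(0,2)^s,\quad z\mapsto\big(\psi_i^{-1}(1+\widetilde R_i(z))\big)_{i\leq s}.
$$
This map is a contraction, which proves existence and uniqueness. The matrix $I+t\partial_yB$ is invertible, and the Jacobian matrix of $(\psi_i(z_i)-1-\widetilde R_i(z))_i$ is strictly diagonally dominant. Hence the Jacobian matrix of \eqref{system} is invertible at the solution.

(ii) Let $\dot z$ be the derivative of $Z$ along $(\dot x,\dot t)$. The derivative of $F$ along this vector vanishes, and $\dot x_i=x_i\dot z_i/(2z_i)$ for $i\leq s$. As $x_i\geq0$, we get $\dot x_i\dot z_i\geq0$. Differentiating \eqref{system} gives
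\begin{equation}\label{diff}
\dot x=\dot tB+t\,\partial_xB\,\dot x+t\,\partial_zB\,\dot z.
\end{equation}
Below, $K$ and $K'$ are constants independent of $x$, $t$ and small $\tau$. If $s\geq1$, choose $i$ with $|\dot z_i|=|\dot z|$. By \eqref{B}, the $i$th row of \eqref{diff} yields
$$
t\kappa_i|\dot z|\leq|\dot x_i+t\kappa_i\dot z_i|\leq K(|\dot t|+t|\dot x|)+\tfrac14t\kappa_i|\dot z|.
$$
This bounds $t|\dot z|$ by a constant times $|\dot t|+t|\dot x|$. Therefore \eqref{diff} gives $|\dot x|\leq K'(|\dot t|+t|\dot x|)$, also when $s=0$. Assertion (ii) follows for $\tau$ small.
\end{proof}

\subsection{Construction of the folding}

\begin{proof}[Proof of Theorem \ref{fold}]
There are three steps.

\step{1}{Definition of $f$.}
The systems \eqref{system} come from finitely many Nash expressions, one for each chart, so they depend semialgebraically on $p$. The conditions imposed on $\tau$ before Lemma \ref{solve} and assertions (i) and (ii) of that lemma are first order. Call $(\alpha,p,\tau)$ {\em good} if they hold. Let $M'$ be the set of $x\in M$ such that $\|x-p\|<\tau$ for some good triple, and let $\tau^*(x)$ be the supremum of these $\tau$. Then $M'$ is an open semialgebraic neighborhood of $\Qq$, and $\tau^*$ is semialgebraic and locally bounded away from zero. By (N7) there exists a Nash function $\eta$ on $M'$ with
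$$
0<\eta<\min\{\tau^*,\veps^2\},\qquad\|d\eta\|<\tau^*.
$$
Put $W:=\{x\in M':\ \dist(x,\Qq)<\eta(x)^2\}$. Given $x_0\in W$, choose a good triple such that $\|x_0-p\|$, $\eta(x_0)$ and $\|d_{x_0}\eta\|$ are all less than $\tau$. For $x$ near $x_0$ define
$$
f(x):=F(x,\eta(x)).
$$
If $x\notin Y$, then $f(x)$ is the only point $y\in\Int(\Qq)$ with $\|y-x\|<\sqrt{\eta(x)}$ that satisfies \eqref{E} for $t=\eta(x)$. This description is semialgebraic and independent of the triple, and $W\setminus Y$ is dense in $W$. So $f:W\to\Qq$ is a well-defined Nash map with $\|f(x)-x\|<\veps(x)$.

\step{2}{Local structure.}
Let $x_0\in\Qq$ and choose the triple as above, with $p\in\Qq_s$. Near $x_0$ we have $f=\theta_s\circ\widehat f$, where $\widehat f(x):=\widehat F(x,\eta(x))$. If $d_{x_0}\widehat f(\dot x)=0$, Lemma \ref{solve}(ii) gives $\tau\|\dot x\|\leq|d_{x_0}\eta(\dot x)|$, so $\dot x=0$. Thus $\widehat f$ is a local Nash diffeomorphism at $x_0$, and it preserves the signs of the first $s$ coordinates.

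Take as coordinates at $x_0$ the functions $\widehat f_i$ for those $i\leq s$ with $(x_0)_i=0$, and $f_i-f_i(x_0)$ for all the other indices. At $f(x_0)$ take $y-f(x_0)$. After reordering, both systems are adapted and $f$ reads as $\theta_r$, where $r$ is the depth of $x_0$. This proves (iii). It follows that $f|_\Qq:\Qq\to\Qq$ is a local homeomorphism that preserves depth and is a local Nash diffeomorphism on each $\Qq_r$.

\step{3}{The restriction $f|_\Qq$ is bijective.}
We may assume from the start that $\veps\leq1$, and that for $x\in\Qq$ the ball of center $x$ and radius $\veps(x)$ lies in a neighborhood that retracts onto $\Qq$. Then $f|_\Qq$ is proper and homotopic to the identity. So it maps each connected component of $\Qq$ to itself by a covering map that is surjective on fundamental groups, that is, by a homeomorphism. This completes the proof of (i) and (ii).

Finally, return to the original embedding and suppose that $\Qq$ is closed in it. Take $\veps\leq1$, and replace $W$ by an open semialgebraic neighborhood of $\Qq$ whose closure in $\R^n$ lies in $W$. On that closure $f$ is proper, because $\|f(x)-x\|\leq1$.
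\end{proof}

\begin{remark}
The charts in Theorem \ref{fold}(iii) can be taken onto $\R^d$, as in \cite{cf1}. Restrict them to cubes and rescale both cubes to $(-1,1)^d$. Then apply $x\mapsto x/\sqrt{1-x^4}$ to the first $s$ coordinates of the source, and $x\mapsto x/(1-x^2)$ to all the other coordinates of source and target.
\end{remark}

\section{A Nash double with the least number of sheets}\label{s4}

We will obtain $D$ by gluing, so we begin by showing that the result of such a gluing is affine.

\subsection{Root charts}
Nash functions $h_1,\ldots,h_q$ on an open semialgebraic set $O\subset M$ are {\em transversal} if at each point the differentials of those that vanish there are linearly independent. In that case
$$
\Rr(O;h_1,\ldots,h_q):=\{(y,t)\in O\times\R^q:\ t_l^2=h_l(y)\text{ for }l=1,\ldots,q\}
$$
is a Nash manifold, and its projection to $O$ is a proper folding map. We call it a {\em root chart}.

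\begin{lem}\label{affine}
Let $D$ be an abstract Nash manifold and $\pi:D\to M$ a Nash map. If $D$ is covered by finitely many open semialgebraic sets, each Nash diffeomorphic over $M$ to a root chart, then $D$ is affine.
\end{lem}
\begin{proof}
By (N6) and (N1) there is an ${\mathcal S}^2$ diffeomorphism $\gamma:D_0\to D$, where $D_0\subset\R^m$ is a closed Nash submanifold.

\step{1}{A thickening of $D$.}
Let $N$ be the abstract Nash manifold of triples $(z,\xi,w)$ with $z\in D$, $\xi=(\xi_1,\ldots,\xi_m)\in(T_zD)^m$ and $w\in\R^m$. Let $X$ be the manifold of triples $(y,\zeta,w)$ defined in the same way from $M$; it is affine. Set
$$
\Phi:N\to X,\quad(z,\xi,w)\mapsto(\pi(z),d_z\pi(\xi),w).
$$
For $w\in D_0$ let $\xi_a(w)$ be the image under $d_w\gamma$ of the orthogonal projection to $T_wD_0$ of the $a$th basis vector of $\R^m$. These vectors span $T_{\gamma(w)}D$. The map $\sigma(w):=(\gamma(w),\xi(w),w)$ is of class ${\mathcal S}^1$. The set $A:=\Phi(\sigma(D_0))$ is a graph over $D_0$, so it is closed in $X$.

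\step{2}{A Nash immersion of a neighborhood of $\sigma(D_0)$.}
For each root chart $\Rr=\Rr(O;h_1,\ldots,h_q)$ of the cover, choose an open semialgebraic subset of $X$ that lies over $O$ and meets $A$ exactly in $\Phi(\sigma(\gamma^{-1}(\Rr)))$. On it consider the meromorphic functions
\begin{equation}\label{quad}
1,\qquad\frac{d_yh_l(\zeta_a)\,d_yh_l(\zeta_b)}{h_l(y)}\qquad(l\leq q,\ \ a,b\leq m).
\end{equation}
The module they generate at $\Phi(\sigma(w))$ does not depend on $\Rr$. Indeed, only the $h_l$ that vanish at $\pi(\gamma(w))$ matter. They define the branches of the Nash closure of the critical values of the germ of $\pi$ at $\gamma(w)$, so they are determined up to order and units. Multiplying $h_l$ by a unit multiplies the corresponding function \eqref{quad} by that unit and adds a Nash function to it.

Let $e_1,\ldots,e_r$ be the generators given by Lemma \ref{gen}. The pull-backs by $\Phi$ of the functions \eqref{quad} are $1$ and $4\,dt_l(\xi_a)\,dt_l(\xi_b)$, which are Nash. So
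$$
\Psi:=(\Phi,e_1\circ\Phi,\ldots,e_r\circ\Phi)
$$
defines a Nash map from an open semialgebraic neighborhood $N'$ of $\sigma(D_0)$ to some $\R^L$.

We check that $\Psi$ is an immersion at $\sigma(w)$. Take coordinates $t_1,\ldots,t_d$ at $\gamma(w)$ in which $\pi=\theta_s$, the first $s$ being the roots that vanish there, and write $\xi_{al}:=dt_l(\xi_a)$. The functions \eqref{quad} are combinations of $e_1,\ldots,e_r$ whose coefficients are Nash germs on $X$. Hence a vector in $\ker d\Psi$ annihilates
$$
dw,\qquad dt_l,\ d\xi_{al}\quad(l>s),\qquad d(t_l\xi_{al}),\ d(\xi_{al}\xi_{bl})\quad(l\leq s).
$$
For each $l\leq s$ there exists $a$ with $\xi_{al}\neq0$ at $\sigma(w)$. The vector therefore annihilates $d\xi_{al}$, then every $d\xi_{bl}$, and then $dt_l$. So it is zero. After shrinking $N'$, the map $\Psi$ is an immersion.

\step{3}{Approximation.}
Let $\widetilde N\subset N'\times\R^L$ be the normal bundle of $\Psi$. The Nash map $\widetilde N\to\R^L$, $(x,v)\mapsto\Psi(x)+v$, is a local diffeomorphism near the zero section. It maps $\sigma(D_0)\times\{0\}$ homeomorphically onto its image, because $w$ is one of the components of $\Psi$. By (N3), which applies to $\widetilde N$ thanks to (N6), it has a Nash inverse on an open semialgebraic neighborhood $\Omega\subset\R^L$ of $\Psi(\sigma(D_0))$. Projecting to $D$, we get a Nash map $\varrho:\Omega\to D$ with $\varrho\circ\Psi\circ\sigma=\gamma$.

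Let $\lambda:D_0\to\Omega$ be a Nash map close to $\Psi\circ\sigma$ in the ${\mathcal S}^1$ topology. By (N2) the map $\gamma^{-1}\circ\varrho\circ\lambda$ is close to the identity of $D_0$, so it is a diffeomorphism. Thus $\varrho\circ\lambda:D_0\to D$ is a Nash diffeomorphism.
\end{proof}

\subsection{Gluing the sheets}
The case $k=2$ shows the idea. Near $\partial\Qq$ there are four sheets, labeled $++$, $+-$, $-+$ and $--$, and each local branch of the boundary changes one of the two signs. Going along the boundary may interchange the labels $+-$ and $-+$. We fold these two sheets onto each other along a wall parallel to $\partial\Qq$. Beyond the wall only $++$ and $--$ remain, and they need no ordering of the branches. In general we use $k-1$ walls.

\begin{proof}[Proof of Theorem \ref{double}]
If $k=0$, take $D=W=\Qq$, $j=f$ and the inclusion as $\pi$. Assume $k\geq1$.

\step{1}{Distances to the nearby branches of $Y$.}
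With the notation of \eqref{charts}, put $v_{\alpha i}:=u_{\alpha i}$ for $i\leq k_\alpha$ and $v_{\alpha i}:=1$ for $k_\alpha<i\leq k$. Let $Y_{\alpha i}:=\{v_{\alpha i}=0\}\subset U_\alpha$. Take an open semialgebraic cover $\{U'_\alpha\}$ of $M$ with $\cl(U'_\alpha)\subset U_\alpha$. There exists a positive Nash function $\delta$ on $M$ such that for $y\in U'_\alpha$:
\begin{itemize}
\item All points of $M$ at distance at most $\delta(y)$ from $y$ lie in $U_\alpha$.
\item If $\dist(y,Y_{\alpha i})<\delta(y)$, there is exactly one $p=p_{\alpha i}(y)\in Y_{\alpha i}$ with $\|y-p\|<\delta(y)$ and $y-p\perp T_pY_{\alpha i}$, and it is the point of $Y_{\alpha i}$ nearest to $y$.
\end{itemize}
Indeed, these conditions are first order and persist when $\delta(y)$ decreases. By the tubular neighborhood theorem they hold near each point of $M$ with a constant $\delta$, so (N7) applies. By uniqueness, $p_{\alpha i}$ is continuous. Define on $U'_\alpha$
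$$
r_{\alpha i}:=\min\{1,\dist(\cdot,Y_{\alpha i})/\delta\},\qquad\Lambda_\alpha(y):=\{i:\ r_{\alpha i}(y)<1\},
$$
with $r_{\alpha i}=1$ if $Y_{\alpha i}=\varnothing$.

Assign to $i\in\Lambda_\alpha(y)$ the germ of $Y_{\alpha i}$ at $p_{\alpha i}(y)$. This is a bijection onto a set that does not depend on $\alpha$, namely the set of local branches of $Y$, at points $p$ with $\|y-p\|<\delta(y)$, that are orthogonal to $y-p$. For $y\in U'_\alpha\cap U'_\beta$ we thus get bijections $\Lambda_\alpha(y)\to\Lambda_\beta(y)$, which satisfy the cocycle condition. A {\em matching at $y$} is any permutation $\mu$ of $\{1,\ldots,k\}$ that extends this bijection. Matchings have the following properties.
\begin{itemize}
\item[(a)] $r_{\beta\mu(i)}(y)=r_{\alpha i}(y)$ for all $i$.
\item[(b)] If $y$ is close to $y_0$, the matchings at $y$ and at $y_0$ agree on $\Lambda_\alpha(y_0)$.
\item[(c)] If $y\in\Qq$ and $v_{\alpha i}(y)=0$, then $v_{\beta\mu(i)}/v_{\alpha i}$ is a positive Nash unit at $y$.
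\end{itemize}
For (b), note that $Y_{\alpha i}$ and $Y_{\beta\mu(i)}$ coincide near $p_{\alpha i}(y_0)$ and that $p_{\alpha i}$ is continuous.

\step{2}{The walls.}
Let $\rho_1(y)\leq\cdots\leq\rho_k(y)$ be the numbers $r_{\alpha i}(y)$ in increasing order. By (a) they define continuous semialgebraic functions on $M$. Choose Nash functions $G_1,\ldots,G_{k-1}$ on $M$ with
$$
\Big|G_s-\Big(\frac sk-\rho_s\Big)\Big|<\frac1{2k},
$$
such that $v_{\alpha1},\ldots,v_{\alpha k},G_1,\ldots,G_{k-1}$ are transversal on each $U_\alpha$. To obtain them, approximate within $\frac1{4k}$ by (N2), and add small constants given by Sard's theorem applied on $M$ and on the intersections of the $Y_{\alpha i}$. Write $a_s:=(s-\frac12)/k$. Then for $s<k$
\begin{equation}\label{gap}
G_s(y)\geq0\ \Longrightarrow\ \rho_s(y)<a_{s+1},\qquad G_s(y)\leq0\ \Longrightarrow\ \rho_s(y)>a_s.
\end{equation}
Put $G_k:=-1$, and let $m(y)$ be the least $s$ with $G_s(y)<0$.

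Until Step 5 we work in one set $U'_\alpha$ and omit $\alpha$ from $v_{\alpha i}$ and $r_{\alpha i}$. Define
$$
I(y):=\{i:\ v_i(y)=0\}=\{i:\ r_i(y)=0\},\qquad S_s(y):=\{i:\ r_i(y)>a_s\}\quad(s<k),
$$
and $S_k(y):=\varnothing$. The sets $S_1(y)\supset\cdots\supset S_k(y)$ are disjoint from $I(y)$. If $s<k$, $s\leq m(y)$ and $G_s(y)\leq0$, then \eqref{gap} gives $\rho_{s-1}(y)<a_s<\rho_s(y)$, where $\rho_0:=0$. Hence, for such $s$,
\begin{equation}\label{const}
S_s(y)\text{ has }k-s+1\text{ elements, and }S_s\text{ is constant near }y.
\end{equation}

\step{3}{The sheets and their identifications.}
A pair $(y,\omega)\in(\Qq\cap U'_\alpha)\times\{\pm1\}^k$ is {\em admissible} if $\omega$ is constant on $S_{m(y)}(y)$. For an admissible pair set
$$
J(y,\omega):=\{s<m(y):\ G_s(y)=0\text{ and $\omega$ is not constant on }S_s(y)\}.
$$
We allow two kinds of {\em moves} on it:
\begin{itemize}
\item for $i\in I(y)$, change the sign of $\omega_i$;
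\item for $s\in J(y,\omega)$, change the signs of all the $\omega_i$ with $i\in S_s(y)$.
\end{itemize}
A move does not affect whether $\omega$ is constant on a given $S_{s'}(y)$. This is clear for the first kind, and for the second kind if $S_{s'}(y)\subset S_s(y)$. If $S_{s'}(y)\supset S_s(y)$, then $\omega$ is non-constant on $S_{s'}(y)$ both before and after the move. Thus moves preserve admissibility and the set $J(y,\omega)$.

By \eqref{const} the sets $S_s(y)$, for $s\in J(y,\omega)$, form a strictly decreasing chain of non-empty sets, and they are disjoint from $I(y)$. So the moves available at $(y,\omega)$ are independent elements of the group $\{\pm1\}^k$. Each pair that can be reached from $(y,\omega)$ is therefore reached by a unique subset of these moves.

Let $D_\alpha$ be the quotient of the space of admissible pairs by the moves, and let $\pi:D_\alpha\to U'_\alpha$ be given by $[y,\omega]\mapsto y$. Its fibers have at most $2^k$ points.

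\step{4}{Root charts of $D_\alpha$.}
Fix $y_0\in\Qq\cap U'_\alpha$ and write
$$
m:=m(y_0),\qquad I:=I(y_0),\qquad E:=\{s<m:\ G_s(y_0)=0\}\cup\{m\}.
$$
Let $O$ be the interior of the set of $y\in U'_\alpha$ such that:
\begin{itemize}
\item $v_i(y)>0$ for $i\notin I$;
\item $G_m(y)<0$, and $G_s(y)>0$ for all $s<m$ with $s\notin E$;
\item $S_s(y)=S_s(y_0)$ for $s\in E$.
\end{itemize}
By \eqref{const}, $O$ is an open semialgebraic neighborhood of $y_0$. Only finitely many sets $O$ arise as $y_0$ varies, because $O$ depends only on $m$, $I$, $E$ and the sets $S_s(y_0)$.

We claim: {\em for $y\in O\cap\Qq$, the pair $(y,\omega)$ is admissible if and only if $(y_0,\omega)$ is admissible and $G_s(y)\geq0$ for all $s\in J(y_0,\omega)$. In that case}
\begin{equation}\label{J}
J(y,\omega)=\{s\in J(y_0,\omega):\ G_s(y)=0\}.
\end{equation}
Observe that $m(y)\in E$. If $(y,\omega)$ is admissible, then $\omega$ is constant on $S_s(y)=S_s(y_0)$ for each $s\in E$ with $s\geq m(y)$. So $(y_0,\omega)$ is admissible and all elements of $J(y_0,\omega)$ are less than $m(y)$. This gives the inequalities and \eqref{J}. Conversely, the inequalities imply $m(y)\notin J(y_0,\omega)$. If $(y_0,\omega)$ is admissible, it follows that $\omega$ is constant on $S_{m(y)}(y_0)=S_{m(y)}(y)$. The claim is proved.

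Now take a representative $(y_0,\omega_0)$ of each point of $\pi^{-1}(y_0)$. Put $J:=J(y_0,\omega_0)$ and consider the root chart
$$
\Rr:=\Rr\big(O;(v_i)_{i\in I},(G_s)_{s\in J}\big).
$$
Its roots $t_l$ correspond to the moves available at $(y_0,\omega_0)$. Send $(y,t)\in\Rr$ to $[y,\omega]$, where $\omega$ is obtained from $\omega_0$ by the moves with $t_l<0$. The space $\Rr$ consists of copies of the set $\{y\in O\cap\Qq:\ G_s(y)\geq0\text{ for }s\in J\}$, one for each choice of signs of the roots. Two copies are identified over $y$ exactly when their signs differ only at roots that vanish over $y$. By the claim and the independence of the moves, these are precisely the sheets of $D_\alpha$ over $O$ labeled by the class of $\omega_0$, with the same identifications. Hence $\pi^{-1}(O)$ is homeomorphic over $O$ to the disjoint union of these root charts.

\step{5}{The manifold $D$.}
If $(y,\omega)$ is admissible, then $\omega$ is constant outside $\Lambda_\alpha(y)$. Indeed, if $m(y)<k$, the complement of $\Lambda_\alpha(y)$ lies in $S_{m(y)}(y)$. If $m(y)=k$, then $\rho_{k-1}(y)<1$ by \eqref{gap}, so this complement has at most one element.

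Consequently, for $y\in\Qq\cap U'_\alpha\cap U'_\beta$, all matchings at $y$ transform an admissible $\omega$ into the same sign vector. By (a), this transformation preserves admissibility and moves. It is also continuous. Indeed, if $(y,\omega)$ is admissible and $y$ is close to $y_0$, then $(y_0,\omega)$ is admissible by Step 4. So $\omega$ is constant outside $\Lambda_\alpha(y_0)$, and by (b) it is transformed in the same way at $y$ and at $y_0$. We obtain homeomorphisms between the parts of $D_\alpha$ and $D_\beta$ over $U'_\alpha\cap U'_\beta$, and they satisfy the cocycle condition.

Let $\pi:D\to M$ be the result of the gluing. Over each set $O$ it is a finite disjoint union of root charts. As $\Qq$ is closed in $M$, the space $D$ is Hausdorff and $\pi$ is proper.

Finitely many root charts cover $D$, and their transition maps are semialgebraic by construction. Let us see that they are analytic at a point $[y_1,\omega_1]$. In any root chart, the roots that do not vanish at this point are locally Nash functions of $y$. By \eqref{J}, those that vanish are the roots of $v_i$ for $i\in I(y_1)$ and of $G_s$ for $s\in J(y_1,\omega_1)$. In two charts the corresponding vanishing roots have the same absolute value, up to the square root of a unit given by (c). Their signs are changed by the same move, so they agree up to a constant sign. Hence the transition map is analytic.

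Thus $D$ is an abstract Nash manifold, and $\pi$ is a proper folding map with at most $2^k$ points in each fiber. By Lemma \ref{affine}, $D$ is affine.

\step{6}{The embedding $j$.}
The sign vector $(1,\ldots,1)$ is admissible everywhere and is preserved by matchings. It defines a continuous semialgebraic section $\iota:\Qq\to D$ of $\pi$. In particular $\pi(D)=\Qq$, and $j:=\iota\circ f|_\Qq$ is a homeomorphism onto the closed set $\iota(\Qq)$.

For this sign vector $J=\varnothing$. So near $\iota(y_0)$ the manifold $D$ is given by $t_i^2=v_i(y)$ for $i\in I(y_0)$, and $\iota$ is given by $t_i=\sqrt{v_i(y)}$. Let $x_0\in\Qq_s$ and $y_0:=f(x_0)$. In the coordinates of Theorem \ref{fold}(iii), after renumbering, $v_i\circ f=\lambda_ix_i^2$ for $i\leq s$, with positive Nash units $\lambda_i$. Then
$$
x\mapsto\big(f(x),x_1\sqrt{\lambda_1(x)},\ldots,x_s\sqrt{\lambda_s(x)}\big)
$$
extends $j$ to a local Nash diffeomorphism at $x_0$, whose composition with $\pi$ is $f$.

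The germs of these extensions are unique, because $\Int(\Qq)$ is dense in $\Qq$. So they define a locally Nash extension of $j$ to an open neighborhood of $\Qq$. By (N4) there is a Nash extension to an open semialgebraic neighborhood, with values in the ambient space of $D$ and with the same germs along $\Qq$. After shrinking $W$, it is a local diffeomorphism $j:W\to D$ with $\pi\circ j=f$. By (N3) a further shrinking makes it an open embedding.
\end{proof}

\begin{remark}
Let $k\geq1$. Over the points $y\in\Qq$ with $\dist(y,Y)\geq\delta(y)$ only the two constant sign vectors are admissible, and $\pi$ is a trivial double covering. As $\delta$ can be taken arbitrarily small, the additional folds can be confined to any prescribed semialgebraic neighborhood of $\partial\Qq$.
\end{remark}

\section{Applications and sharpness}\label{s5}

\subsection{Characterization of Nash manifolds with corners}

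\begin{proof}[Proof of Corollary \ref{char}]
Theorem \ref{double} shows that (i) implies (ii), with the section $j\circ(f|_\Ss)^{-1}$. Conversely, let $\pi$ be as in (ii), let $\iota$ be a continuous section and let $y\in\Ss$. Take a neighborhood $U$ of $\iota(y)$ on which $\pi$ reads as $\theta_s$. For a small neighborhood $O$ of $y$ we have $\iota(\Ss\cap O)\subset U$, so $\Ss\cap O\subset\pi(U)\subset\Ss$. Hence $\Ss$ coincides near $y$ with $\{y_1\geq0,\ldots,y_s\geq0\}$. The map $\pi|_U$ has fibers with $2^s$ points, so $s\leq k$.
\end{proof}

\subsection{The number of sheets and the interior folds}
The proof of part (ii) below is the classical argument that a disc with mirror boundary and a single corner is a bad orbifold, see \cite[Ch.13]{th}.

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $\pi:D\to M$ be a folding map with image $\Qq$, of type $s$ at a point $z$. Let $y_1,\ldots,y_d$ be adapted coordinates at $\pi(z)\in\Qq_r$. The functions $y_i\circ\pi$, for $i\leq r$, have a minimum at $z$. So $d_z\pi$, which has rank $d-s$, has rank at most $d-r$. Thus $s\geq r$. Taking $r=k$, we find fibers with at least $2^k$ points.

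(ii) Suppose that $\pi:D\to M$ is a proper folding map onto the teardrop with no critical values in $\Int(\Qq)$. Let $D'$ be a connected component of $D$; it is a closed surface. Over the open disc $\Int(\Qq)$ it is a trivial covering with $N\geq1$ sheets. Near the image of a point of type $2$ the critical values contain two transversal arcs, so that image is the corner. Together with the proof of (i), this shows that all points over the corner have type $2$ and all points over the open edge have type $1$. Hence $D'$ decomposes into $N$ open discs, $N/2$ open edges and $N/4$ points. It follows that $N\geq4$ and that $D'$ has Euler characteristic $3N/4\geq3$. This is impossible for a connected closed surface.
\end{proof}

\end{document}
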